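\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{{\rm d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\hS}{\widehat{\mathcal S}}

\title{An Elementary Proof of the Isomonodromy Theorem\\ at Semisimple Coalescence Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Cotti, Dubrovin and Guzzetti on semisimple points of a Frobenius manifold where canonical coordinates coalesce. All its assertions are obtained, on the original polydisc and in the original sectors: holomorphy of formal and canonical solutions, uniformity of the asymptotic expansions, constancy of the monodromy data, and vanishing of the Stokes entries with coalescing indices. The proof rests on one a priori estimate, found by integrating the flatness equations along curves which approach the coalescence point at the rate $1/z$. The tools are Gronwall's inequality, a Neumann series, Cauchy's estimates and the Phragm\'en--Lindel\"of principle.

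\medskip
\noindent\emph{2020 Mathematics Subject Classification:} 34M56; 34M40; 53D45
\end{abstract}

\section{Introduction and results}

A semisimple Frobenius manifold is locally described by the monodromy data of a linear differential system \cite{D96,D99}. Where the canonical coordinates are pairwise distinct, these data are locally constant by the theory of Jimbo, Miwa and Ueno \cite{JMU}. In quantum cohomology, however, the system is often known only at points where some canonical coordinates coincide. The main theorem of Cotti, Dubrovin and Guzzetti in \cite{CDG20} says that the data computed at such a point are those of all nearby points. The aim of this paper is to prove that theorem by a direct estimate.

We first fix notation and recall the standard facts from \cite{D96,D99} on which the statement is based. Let $M$ be a Frobenius manifold of dimension $n$, with flat metric $\eta$ and grading operator $\mu$, and let $p_0\in M$ be a semisimple point. Near $p_0$, choose canonical coordinates $u=(u_1,\dots,u_n)$ and the matrix $\Psi(u)$ which expresses a flat frame in the frame of normalized idempotents, so that $\Psi^{\rm T}\Psi=\eta$. These objects are holomorphic whether or not the $u_i$ are distinct.\footnote{At an idempotent $\pi$, the linearization $2\pi\circ{}-\one$ of the equation $\pi\circ\pi=\pi$ has eigenvalues $\pm1$, so the implicit function theorem applies.} Put
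\[
U=\operatorname{diag}(u_1,\dots,u_n),\qquad E_i=\partial_iU,\qquad V=\Psi\mu\Psi^{-1},\qquad V_i=\partial_i\Psi\cdot\Psi^{-1},
\]
where $\partial_i=\partial/\partial u_i$. The matrices $V$ and $V_i$ are skew-symmetric, and flatness of the deformed connection means that the equations
\begin{align}
\partial_zY&=\big(U+z^{-1}V\big)Y,\label{eqz}\\
\partial_iY&=(zE_i+V_i)Y,\qquad i=1,\dots,n,\label{equ}
\end{align}
are compatible. The variable $z$ lies on the universal cover $\mathcal R$ of $\mathbb C\setminus\{0\}$. A solution of \eqref{eqz} is in \emph{Levelt form}, with exponent $R$, if it is written as
\begin{equation}\label{levelt}
Y_0=\Psi\,\Phi(z)\,z^\mu z^R,\qquad \Phi\ \text{entire},\qquad \Phi(0)=\one,\qquad \Phi(-z)^{\rm T}\eta\,\Phi(z)=\eta .
\end{equation}
Here $R$ belongs to a Lie algebra $\mathfrak g(\eta,\mu)$ of nilpotent matrices, which does not depend on $u$ and whose description we shall not need.

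Write $\lambda=(\lambda_1,\dots,\lambda_n):=u(p_0)$ and $\Lambda:=U(\lambda)$. Any coincidences among the $\lambda_a$ are allowed. We use the maximum norm on $\mathbb C^n$ and the induced norm on matrices. A direction $\phi\in\mathbb R$ is \emph{admissible at $u$} if $\re\big(\e^{\ii\phi}(u_a-u_b)\big)\neq0$ whenever $u_a\neq u_b$. Fix $\phi$ admissible at $\lambda$, and a closed polydisc
\[
P=\{u\in\mathbb C^n\colon |u-\lambda|\le\epsilon_0\}
\]
contained in the coordinate chart, with
\begin{equation}\label{eps}
2\epsilon_0<\big|\re\big(\e^{\ii\phi}(\lambda_a-\lambda_b)\big)\big|\qquad\text{whenever }\lambda_a\neq\lambda_b .
\end{equation}
This is exactly the bound imposed in \cite[Section~4]{CDG20}. ``Holomorphic on $P$'' means holomorphic in a neighbourhood of $P$.

\begin{Definition}
A direction $\theta\in\mathbb R$ is \emph{separating} if $\re\big(\e^{\ii\theta}(u_a-u_b)\big)\neq0$ for all $u\in P$ and all $a$, $b$ with $\lambda_a\ne\lambda_b$. Equivalently, \eqref{eps} holds with $\theta$ in place of $\phi$.
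\end{Definition}

The separating directions form an open, $\pi$-periodic set. Let $J=(\alpha,\beta)$ be its component containing $\phi$ (so $J=\mathbb R$ if all $\lambda_a$ are equal), and put
\[
\hS_{\rm left}=\{\alpha<\arg z<\beta+\pi\},\qquad \hS_{\rm right}=\{\alpha-\pi<\arg z<\beta\}.
\]
These are the sectors of \cite[Theorem~4.5(5)]{CDG20}. They contain the closures in $\mathcal R$ of the half-planes $\Pi_{\rm left}=\{\phi<\arg z<\phi+\pi\}$ and $\Pi_{\rm right}=\{\phi-\pi<\arg z<\phi\}$. By a \emph{closed sector} we mean a set $\{|z|\ge1,\ \theta_1\le\arg z\le\theta_2\}$ with $\theta_1<\theta_2$.

\subsection{Results}

A ring over a letter marks an object attached to the single system \eqref{eqz} with $u=\lambda$.

\begin{Theorem}[{\cite[Theorems 1.4 and 4.5]{CDG20}}; cf.\ Section~\ref{secproof}]\label{main}
Under the above assumptions the following hold.
\begin{enumerate}
\item[$1.$] For each $u\in P$, system \eqref{eqz} has exactly one formal solution
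\begin{equation}\label{formal}
Y_{\rm formal}=G(z,u)\e^{zU},\qquad G(z,u)=\sum_{k\ge0}G_k(u)z^{-k},\qquad G_0=\one .
\end{equation}
It satisfies $G(-z,u)^{\rm T}G(z,u)=\one$. The $G_k$ are holomorphic on $P$, and $G_k(\lambda)=\mathring G_k$.

\item[$2.$] There are fundamental solutions $Y_{\rm left/right}$ of \eqref{eqz}--\eqref{equ}, holomorphic on $\mathcal R\times P$, such that for each closed sector $\Sigma\subset\hS_{\rm left/right}$ and each $N\ge1$
\begin{equation}\label{asym}
Y_{\rm left/right}(z,u)\e^{-zU}=\sum_{k<N}G_k(u)z^{-k}+O\big(|z|^{-N}\big)\qquad\text{uniformly on }\Sigma\times P.
\end{equation}

\item[$3.$] For each $u\in P$, no other solution of \eqref{eqz} has this expansion in a subsector of $\hS_{\rm left/right}$ of opening greater than $\pi$. If $\phi$ is admissible at $u$, no other solution has it in $\Pi_{\rm left/right}$. Thus $Y_{\rm left/right}$ continue to all of $P$ the canonical solutions defined at the admissible points with distinct coordinates, and $Y_{\rm left/right}(z,\lambda)=\mathring Y_{\rm left/right}(z)$.

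\item[$4.$] Every solution $\mathring Y_0$ in Levelt form at $\lambda$, with exponent $\mathring R$, extends to a solution $Y_0$ of \eqref{eqz}--\eqref{equ} which has the form \eqref{levelt} throughout $P$, with $R=\mathring R$ and $\Phi$ holomorphic on $\mathbb C\times P$. Every solution of \eqref{eqz}--\eqref{equ} which is in Levelt form at some point of $P$ arises in this way.

\item[$5.$] The Stokes and central connection matrices, defined by
\[
Y_{\rm left}=Y_{\rm right}S,\qquad Y_{\rm right}=Y_0C,
\]
are constant. Hence $(\mu,R,S,C)=\big(\mu,\mathring R,\mathring S,\mathring C\big)$ on $P$. Moreover, $S_{ab}=S_{ba}=0$ if $a\neq b$ and $\lambda_a=\lambda_b$.
\end{enumerate}
\end{Theorem}

In \cite{CDG20}, uniformity and constancy are stated on the polydiscs of radius $\epsilon_1<\epsilon_0$. The closed polydisc $P$ costs nothing more, since \eqref{eps} is strict.

Several approaches to Theorem~\ref{main}, or to parts of it, are known.
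\begin{itemize}
\item In \cite{CDG20} it is deduced from the main theorem of \cite{CDG19}. There one starts from Sibuya's solutions at points with distinct coordinates, and follows them through a cell decomposition of $P$ and across its walls.
\item Galkin, Golyshev and Iritani \cite[Proposition~2.5.1]{GGI} proved that the formal and actual solutions are holomorphic near $\lambda$. They write the solutions as Laplace transforms of flat sections of a logarithmic connection in several variables. Guzzetti \cite{G21} developed this method to include the monodromy data.
\item Sabbah \cite{S21} proved that Stokes data extend uniquely from a coalescence point, by blowing up and using the theory of good meromorphic connections. Cotti \cite{C21} reproved the resulting existence theorem for deformations by Riemann--Hilbert methods. Sabbah's short proof \cite{S22} concerns the vanishing of $S_{ab}$, and uses the Fourier--Laplace transform of holonomic modules and vanishing cycles.
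\end{itemize}
Apart from \cite{CDG20,GGI}, these works also allow a residue with non-zero diagonal. That case does not occur for Frobenius manifolds and is not considered here.

Our proof needs no cells, no Laplace transform, no Riemann--Hilbert problem and no result from the theory of irregular singularities. We solve \eqref{eqz} at $\lambda$ only, and extend the solutions to $P$ by \eqref{equ}. Holomorphy in $u$ and constancy of the connection matrices then hold by construction, and what has to be proved is that the extended solutions keep their asymptotics. The key observation is that along the curves
\begin{equation}\label{curves}
u=\lambda+v/z,\qquad v\in\mathbb C^n\ \text{fixed},
\end{equation}
one has $\dd(zU)=\Lambda\,\dd z$. On them the system has the \emph{constant} leading matrix $\Lambda$, so the small differences $u_a-u_b$ drop out. The coordinates $(1/z,v)$ form a chart of the blow-up of the point $(\infty,\lambda)$, and in this respect the closest earlier work is \cite{S21}. The contribution of this paper is the estimate obtained from these curves (Proposition~\ref{key}) and the reduction of the theorem to it. The remaining steps adapt known arguments, which are credited where they occur.

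\subsection{Plan of the paper}

Section~\ref{secpoint} treats system \eqref{eqz} at a fixed point. Section~\ref{seciso} contains the extension to the polydisc, the estimate on rays, the expansion in sectors and the proof of Theorem~\ref{main}.

\section{Canonical solutions at a fixed semisimple point}\label{secpoint}

The facts in this section are known (see, e.g., \cite{BTL,D99,GGI}). We prove them so that the paper is self-contained.

Define a matrix $\Gamma$, holomorphic on $P$, by $\Gamma_{ab}:=(V_b)_{ab}$. Its entries are the usual rotation coefficients.

\begin{Lemma}\label{gamma}
We have $V=[\Gamma,U]$ and $V_i=[\Gamma,E_i]$. In particular, $V_{ab}=0$ wherever $u_a=u_b$.
\end{Lemma}

\begin{proof}
The term of degree $0$ in $z$ of the compatibility condition is $[U,V_i]=[E_i,V]$, that is,
\[
(u_a-u_b)(V_i)_{ab}=(\delta_{ia}-\delta_{ib})V_{ab}.
\]
Let $a\ne b$. The choice $i=b$ gives $V_{ab}=\Gamma_{ab}(u_b-u_a)$. Substituting back, $(V_i)_{ab}=\Gamma_{ab}(\delta_{ib}-\delta_{ia})$ where $u_a\ne u_b$, hence everywhere. The diagonal entries vanish by skew-symmetry.
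\end{proof}

Call a solution $Y$ of \eqref{eqz} \emph{normalized in the direction $\theta$} if $Y\e^{-zU}\to\one$ as $z\to\infty$ with $\arg z=\theta$. Such a solution is fundamental.

\begin{Lemma}\label{unique}
Fix $u\in P$.
\begin{enumerate}
\item[$1.$] System \eqref{eqz} has at most one formal solution \eqref{formal}.
\item[$2.$] Let $Y$ and $YQ$, with $Q$ constant, be solutions normalized in the direction $\theta$. If $\re\big(\e^{\ii\theta}(u_a-u_b)\big)=0$, then $Q_{ab}=\delta_{ab}$. Hence two solutions normalized in all directions of an interval coincide, provided that every function $\theta\mapsto\re\big(\e^{\ii\theta}(u_a-u_b)\big)$ has a zero in that interval.
\end{enumerate}
\end{Lemma}

\begin{proof}
1. The coefficients $D_k$ of the difference of two formal solutions satisfy $D_0=0$ and $[U,D_{k+1}]=-(k+V)D_k$. Suppose that $D_{k-1}=0$ for some $k\geq 1$. Then $[U,D_k]=0$, so $(D_k)_{ab}=0$ if $u_a\neq u_b$. If $u_a=u_b$, the next equation gives $k(D_k)_{ab}=-\sum_cV_{ac}(D_k)_{cb}$. Each term of this sum vanishes: the first factor if $u_c=u_a$, the second if $u_c\neq u_a$. Thus $D_k=0$.

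2. Along the ray, $\e^{zU}Q\e^{-zU}=\big(Y\e^{-zU}\big)^{-1}YQ\e^{-zU}\to\one$. So $\e^{z(u_a-u_b)}Q_{ab}\to\delta_{ab}$, and the exponential has modulus $1$.
\end{proof}

\begin{Lemma}\label{exist}
At $u=\lambda$, system \eqref{eqz} has solutions $\mathring Y_{\rm left/right}$ which are normalized in every direction of $\hS_{\rm left/right}$.
\end{Lemma}

\begin{proof}
Since $V=[\Gamma,\Lambda]$ at $\lambda$, the substitution $Y=(\one+\Gamma/z)F\e^{z\Lambda}$ turns \eqref{eqz}, for large $|z|$, into
\begin{equation}\label{eqF}
F'=[\Lambda,F]+BF,\qquad B=z^{-2}(\one+\Gamma/z)^{-1}(\one+V)\Gamma=O\big(|z|^{-2}\big).
\end{equation}
Let $\theta\in J$ and $h(z)=\operatorname{Im}\big(\e^{-\ii\theta}z\big)$. For bounded holomorphic matrix functions $F$ on the half-plane $\{\theta<\arg z<\theta+\pi,\ h(z)>r\}$, put
\[
(\mathcal AF)_{ab}(z)=-\int_z^{z\pm\e^{\ii\theta}\infty}\e^{(z-\zeta)(\lambda_a-\lambda_b)}(BF)_{ab}(\zeta)\,\dd\zeta .
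\]
The path is a half-line, and the sign is chosen so that $\pm\re\big(\e^{\ii\theta}(\lambda_a-\lambda_b)\big)\ge0$. The exponential then has modulus at most $1$, while $\int|\zeta|^{-2}|\dd\zeta|\le\pi/h(z)$. Hence $\mathcal AF$ is holomorphic and $|\mathcal AF(z)|\le K\sup|F|/h(z)$, with $K$ independent of large $r$. For $r>K$ the Neumann series solves $F=\one+\mathcal AF$. This $F$ satisfies \eqref{eqF}, and $F-\one=O(1/h(z))$. We obtain a solution $Y_\theta$ of \eqref{eqz}, which continues to $\mathcal R$ and is normalized in all directions of $(\theta,\theta+\pi)$.

Let $\theta,\theta'\in J$ with $\theta<\theta'<\theta+\pi$. If $\lambda_a\ne\lambda_b$, then $\re\big(z(\lambda_a-\lambda_b)\big)$ has the same sign in the directions $\theta$ and $\theta'$, so it vanishes in some direction of $(\theta',\theta+\pi)$. By Lemma~\ref{unique}, $Y_\theta=Y_{\theta'}$. Thus $\mathring Y_{\rm left}:=Y_\theta$ does not depend on $\theta\in J$, and is normalized throughout $\hS_{\rm left}$. For $\mathring Y_{\rm right}$, replace $J$ by $J-\pi$.
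\end{proof}

\section{Isomonodromy in the polydisc}\label{seciso}

\subsection{Extension of solutions from the centre}\label{secext}

Equations \eqref{equ} are linear and compatible, with coefficients holomorphic on $\mathbb C\times P$. By the Frobenius theorem they have a unique solution $T(z,u)$ with $T(z,\lambda)=\one$, and $T$ is holomorphic and invertible on $\mathbb C\times P$. The whole system \eqref{eqz}--\eqref{equ} is compatible too, and $\mathcal R\times P$ is simply connected. So each solution $\mathring Y$ of \eqref{eqz} at $\lambda$ extends to a unique solution of \eqref{eqz}--\eqref{equ} on $\mathcal R\times P$, which is necessarily $T\mathring Y$. We \emph{define}
\begin{equation}\label{defY}
Y_{\rm left}:=T\mathring Y_{\rm left},\qquad Y_{\rm right}:=T\mathring Y_{\rm right},\qquad Y_0:=T\mathring Y_0 .
\end{equation}

By Lemma~\ref{gamma}, if $Y$ solves \eqref{eqz}--\eqref{equ}, then $W=Y\e^{-zU}$ solves
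\begin{equation}\label{eqW}
\dd W=[\dd X,W]+z^{-1}[\Gamma,\dd X]\,W,\qquad X:=zU,
\end{equation}
where $\dd$ is the differential in all the variables $(z,u)$.

\subsection{The estimate on separating rays}

\begin{Proposition}\label{key}
Let $W$ solve \eqref{eqW} on $\mathcal R\times P$, and let $\theta$ be separating. If $W(z,\lambda)\to\one$ as $z\to\infty$ with $\arg z=\theta$, then $z\big(W(z,u)-\one\big)$ is bounded for $\arg z=\theta$, $|z|\ge1$, $u\in P$.
\end{Proposition}

\begin{proof}
Equation \eqref{eqW} keeps its form under $(z,u,\Gamma)\mapsto\big(\e^{-\ii\theta}z,\e^{\ii\theta}u,\e^{-\ii\theta}\Gamma\big)$, so we may assume that $\theta=0$ and $z>0$. For $\lambda_a\ne\lambda_b$, the function $\re(u_a-u_b)$ then has constant sign on $P$, and its modulus is at least some $\kappa>0$. For $r\ge1$ and $\rho>0$, put
\[
\mathcal D=\{(z,u)\colon z\ge r,\ u\in P,\ z|u-\lambda|\le\rho\},\qquad m=\sup_{\mathcal D}|W|.
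\]
We show that $m$ is finite, and then bound it independently of $\rho$.

\smallskip
\emph{Step 1: $W\to\one$ as $z\to\infty$ in $\mathcal D$, and so $m<\infty$.} Let $(z,u)\in\mathcal D$ and $H=z(U-\Lambda)$, so that $|H|\le\rho$. By \eqref{eqW}, the matrix $F(s)=W(z,\lambda+s(u-\lambda))-\one$, $0\le s\le1$, satisfies
\[
F'=[H,F]+z^{-1}[\Gamma,H](\one+F).
\]
Thus $|F'|\le L(|F|+1/z)$ with $L=2\rho(1+\max_P|\Gamma|)$. Gronwall's inequality gives
\[
|W(z,u)-\one|\le\e^{L}\big(|W(z,\lambda)-\one|+1/z\big),
\]
and the right-hand side tends to $0$.

\smallskip
\emph{Step 2: two paths.} Given $(z,u)\in\mathcal D$, consider
\[
\gamma_-(t)=(t,u),\quad r\le t\le z,\qquad\qquad
\gamma_+(t)=\Big(t,\ \lambda+\frac zt(u-\lambda)\Big),\quad t\ge z .
\]
Both paths pass through $(z,u)$ at $t=z$, and \emph{both stay in $\mathcal D$}. On $\gamma_-$ we have $\dd X=U\dd t$, and on $\gamma_+$ we have $\dd X=\Lambda\,\dd t$. Set $\xi=u$ on $\gamma_-$ and $\xi=\lambda$ on $\gamma_+$. Along either path, \eqref{eqW} reads
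\begin{equation}\label{path}
\frac{\dd W_{ab}}{\dd t}=(\xi_a-\xi_b)W_{ab}+f_{ab},\qquad f_{ab}=\frac1t\sum_c\Gamma_{ac}(\xi_c-\xi_a)W_{cb}.
\end{equation}
Below, $K$ denotes constants independent of $r$ and $\rho$, and $K_r$ denotes constants independent of $\rho$. Neither depends on $(z,u)$. Clearly $|f_{ab}|\le Km/t$. We claim that for all $a$, $b$
\begin{equation}\label{claim}
z\,|W_{ab}(z,u)-\delta_{ab}|\le K_r+Km\qquad\text{on }\mathcal D.
\end{equation}
Since the direction is separating, there are three cases.

(i) If $\re(\lambda_a-\lambda_b)>0$, integrate \eqref{path} along $\gamma_+$. As $W$ is bounded there,
\[
|W_{ab}(z,u)|=\left|\int_z^\infty\e^{(z-t)(\lambda_a-\lambda_b)}f_{ab}\,\dd t\right|\le\frac{Km}{\kappa z}.
\]

(ii) If $\re(\lambda_a-\lambda_b)<0$, then $\re(u_a-u_b)\le-\kappa$. Integration along $\gamma_-$ gives
\[
z\,|W_{ab}(z,u)|\le z\,\e^{-\kappa(z-r)}\max_P|W(r,\cdot)|+Km\int_r^z\frac zt\,\e^{-\kappa(z-t)}\,\dd t .
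\]
The first term is at most $K_r$. Since $z/t\le1+(z-t)$, the integral is at most $\kappa^{-1}+\kappa^{-2}$.

(iii) If $\lambda_a=\lambda_b$, use $\gamma_+$ again. Now \eqref{path} is $\dd W_{ab}/\dd t=f_{ab}$, and only indices $c$ with $\lambda_c\neq\lambda_b$ contribute to $f_{ab}$. The corresponding entries $W_{cb}$ have been estimated on all of $\mathcal D$ in (i) and (ii), so $|f_{ab}|\le(K_r+Km)/t^2$. By Step~1, $W_{ab}\to\delta_{ab}$ along $\gamma_+$. Integrating from $z$ to $\infty$ proves \eqref{claim}.

\smallskip
\emph{Step 3: removing the truncation.} By \eqref{claim}, $z|W-\one|\le K_r+Km$ on $\mathcal D$, with constants which we now fix. Hence
\[
m\le1+K_r+Km/r .
\]
Choose $r=\max(1,2K)$. As $m$ is finite, we get $m\le2+2K_r$. Therefore $z|W-\one|$ is bounded on $\mathcal D$ by a constant independent of $\rho$. As $\rho\to\infty$, the sets $\mathcal D$ exhaust $[r,\infty)\times P$. The remaining set $[1,r]\times P$ is compact.
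\end{proof}

\begin{Remark}
Choosing the endpoint of integration according to the sign of the exponent, as in (i) and (ii), is Levinson's classical device \cite{L48}. With $u$ held fixed it does not settle case (iii): the exponent $u_a-u_b$ may be arbitrarily small, and $f_{ab}$ contains the term $t^{-1}\Gamma_{ab}(u_b-u_a)W_{bb}$, which is not absolutely integrable. On $\gamma_+$, which is one of the curves \eqref{curves}, the exponent and this term both vanish identically.
\end{Remark}

\subsection{Asymptotic expansion in sectors}

We use the Phragm\'en--Lindel\"of principle in the following form (cf.\ \cite[Section~5.61]{T39}): \emph{if $f$ is holomorphic near a closed sector $\Sigma$ of opening $\omega<\pi$, and $|f(z)|\le A\e^{A|z|}$ on $\Sigma$ for some $A$, then $\sup_\Sigma|f|=\sup_{\partial\Sigma}|f|$.}\footnote{Apply the maximum principle to $f(z)\exp\big({-}\varepsilon(\e^{-\ii\theta_0}z)^\nu\big)$, where $\theta_0$ bisects $\Sigma$ and $1<\nu<\pi/\omega$, and let $\varepsilon\to0^+$.}

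\begin{Proposition}\label{expansion}
Let $W=Y_{\rm left/right}\,\e^{-zU}$, and let $\Sigma\subset\hS_{\rm left/right}$ be a closed sector. There are matrices $G_0=\one,G_1,G_2,\dots$, holomorphic on $P$, such that for every $N\ge1$
\begin{equation}\label{AN}
W=\sum_{k<N}G_k(u)z^{-k}+O\big(|z|^{-N}\big)\qquad\text{uniformly on }\Sigma\times P .
\end{equation}
\end{Proposition}

\begin{proof}
We treat the left solution. For the right one, replace $\phi$ by $\phi-\pi$.

Let $N=1$. The non-separating directions of $\hS_{\rm left}$, if any, lie in $[\beta,\alpha+\pi]$, an interval of length less than $\pi$. So $\Sigma$ is covered by finitely many closed sectors $\Sigma'\subset\hS_{\rm left}$ of opening less than $\pi$ whose sides are separating. The function $z(W-\one)$ is bounded on $\partial\Sigma'\times P$: on the sides by Lemma~\ref{exist} and Proposition~\ref{key}, and on the arc $|z|=1$ by compactness. For each $u$ it grows at most exponentially in $\Sigma'$, by Gronwall's inequality applied to \eqref{eqz} along rays. By the Phragm\'en--Lindel\"of principle, its entries obey the same bound on $\Sigma'\times P$. This is \eqref{AN} for $N=1$.

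Next we prove \eqref{AN} by induction on $N$, with coefficients holomorphic in the interior of $P$ and remainders locally uniform there. Equations \eqref{equ} and \eqref{eqz} give, respectively,
\begin{equation}\label{boot}
W_{ab}=\frac1z\,(\partial_aW-V_aW)_{ab}\quad(a\ne b),\qquad\qquad
\partial_zW_{aa}=\frac1z\sum_{c\ne a}V_{ac}W_{ca}.
\end{equation}
Assume \eqref{AN} for $N$. By Cauchy's estimates it can be differentiated in $u$. The first identity in \eqref{boot} then expands the off-diagonal entries of $W$, with no constant term and with remainder $O\big(|z|^{-N-1}\big)$. By the second, $\partial_zW_{aa}$ has an expansion beginning with $z^{-2}$, with remainder $O\big(|z|^{-N-2}\big)$. Integrate it along rays from infinity, where $W_{aa}\to1$. This gives \eqref{AN} for $N+1$, and all the coefficients obtained are holomorphic in $u$.

Finally, $\Sigma\subset\{\theta\le\arg z\le\theta'+\pi\}$ for some compact interval $[\theta,\theta']\subset J$ containing $\phi$. If $\epsilon_0$ is slightly increased, the polydisc stays in the chart and the directions of this interval stay separating. Applying the above to the larger polydisc, we obtain holomorphy and uniformity on $P$ itself.
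\end{proof}

\begin{Remark}
For formal series, the idea of reading the off-diagonal entries from \eqref{equ} and the diagonal ones from \eqref{eqz} appears in \cite[Proposition~19.3]{CDG19}; see also \cite[Appendix~A]{S22}. In \eqref{boot} it is applied to actual solutions, so one induction yields both the coefficients and the remainders.
\end{Remark}

\subsection{Monodromy data: proof of Theorem \ref{main}}\label{secproof}

\emph{Points $1$ and $2$.} The solutions \eqref{defY} are holomorphic on $\mathcal R\times P$. For fixed $u$, Cauchy's estimates allow us to differentiate \eqref{AN} in $z$ along an interior ray of $\Sigma$. Hence the series of Proposition~\ref{expansion} gives a formal solution \eqref{formal} of \eqref{eqz}. By Lemma~\ref{unique}(1) it is the only one. In particular it depends neither on $\Sigma$ nor on the choice of left or right, and $G_k(\lambda)=\mathring G_k$. So \eqref{AN} is \eqref{asym}. Since $V^{\rm T}=-V$, the series $\big(G(-z,u)^{\rm T}\big)^{-1}\e^{zU}$ is also a formal solution, and uniqueness gives $G(-z,u)^{\rm T}G(z,u)=\one$.

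\smallskip
\emph{Point $3$.} Each function $\theta\mapsto\re\big(\e^{\ii\theta}(u_a-u_b)\big)$ has a zero in every open interval of length greater than $\pi$. If $\phi$ is admissible at $u$, it also has zeros in $(\phi,\phi+\pi)$ and in $(\phi-\pi,\phi)$. Apply Lemma~\ref{unique}(2).

\smallskip
\emph{Point $4$.} At $z=0$, equations \eqref{equ} are solved by $\Psi$. Also, $V_i^{\rm T}=-V_i$ implies that $T(-z,u)^{\rm T}T(z,u)$ does not depend on $u$. Therefore
\begin{equation}\label{propT}
T(0,u)=\Psi(u)\Psi(\lambda)^{-1},\qquad T(-z,u)^{\rm T}T(z,u)=\one .
\end{equation}
If $\mathring Y_0=\Psi(\lambda)\mathring\Phi(z)z^\mu z^{\mathring R}$, then
\[
Y_0=T\mathring Y_0=\Psi(u)\Phi(z,u)z^\mu z^{\mathring R},\qquad \Phi(z,u):=\Psi(u)^{-1}T(z,u)\Psi(\lambda)\mathring\Phi(z).
\]
By \eqref{propT} and $\Psi^{\rm T}\Psi=\eta$, we have $\Phi(0,u)=\mathring\Phi(0)$ and $\Phi(-z,u)^{\rm T}\eta\,\Phi(z,u)=\mathring\Phi(-z)^{\rm T}\eta\,\mathring\Phi(z)$. So $Y_0$ is in Levelt form on $P$, with $\Phi$ holomorphic on $\mathbb C\times P$. Since $T^{-1}$ is also entire in $z$, the same formulae show that a solution in Levelt form at some $u\in P$ is in Levelt form at $\lambda$.

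\smallskip
\emph{Point $5$.} Multiply $\mathring Y_{\rm left}=\mathring Y_{\rm right}\mathring S$ and $\mathring Y_{\rm right}=\mathring Y_0\mathring C$ on the left by $T$. By \eqref{defY}, $S=\mathring S$ and $C=\mathring C$ on $P$. Finally, $\mathring Y_{\rm right}$ and $\mathring Y_{\rm left}=\mathring Y_{\rm right}S$ are both normalized in the direction $\phi$. Lemma~\ref{unique}(2), applied at $u=\lambda$, gives $S_{ab}=\delta_{ab}$ whenever $\lambda_a=\lambda_b$. \qed

\end{document}
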